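\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Long-time persistence of balance]{Long-time persistence of balance in
rotating shallow water with bounded potential vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B25; Secondary 35Q86, 76U60}

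\begin{document}

\begin{abstract}
Rapidly rotating flows are believed to stay on a slow manifold, up to waves
that are exponentially small in the Rossby number $\eps$, even while they
evolve turbulently. Existing proofs need bounds on derivatives of the flow,
which inviscid dynamics does not preserve. In this paper, we remove this
restriction for the rotating shallow water equations on the torus. We construct
a slow manifold with invariance defect $\exp(-c/\sqrt\eps)$, where $c$ depends
only on the supremum of the potential vorticity. Solutions that start on the
manifold remain exponentially close to it for a number of eddy turnover times
of order $1/\eps$, provided they stay Lipschitz and of amplitude at most
$\eps^{-1/2}$. We prove that they do so for times of order $\eps^{-1/2}$.
Further, the method of optimal balance computes this manifold to exponential
accuracy and, for a smooth basepoint, its implementation by backward-forward
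nudging converges geometrically. The key steps are a Lagrangian Taylor
hierarchy in H\"older spaces of slowly decreasing exponent and an energy
estimate relative to the balanced state with the same potential vorticity.
\end{abstract}

\maketitle

\section{Introduction}

A rapidly rotating flow is balanced when it is nearly free of inertia-gravity
waves, so that its velocity and pressure can be recovered from the potential
vorticity alone \cite{HMR}. Balanced states are thought to form a slow manifold
in phase space \cite{Leith}. This manifold is not expected to be invariant,
because vortical motion emits waves, but in solvable examples the emission is
exponentially small in the Rossby number $\eps$ \cite{Vanneste}. Optimal
balance is an algorithm for locating the manifold. It starts from a wave-free
state of the linearized equations, switches the nonlinear terms on gradually,
and prescribes the slow coordinate at the end of this ramp.

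The algorithm is due to Vi\'udez and Dritschel \cite{VD}. It was formulated in
primitive variables by Masur and Oliver \cite{MO} and is now used to diagnose
spontaneous wave emission \cite{CEMO,RCE}. Its analysis has concentrated on a
finite dimensional model, in which balance persists over exponentially long
times \cite{CR}. For this model, Gottwald, Mohamad, and Oliver \cite{GMO} proved
exponential accuracy. Masur, Mohamad, and Oliver \cite{MMO} showed that the
nudging iteration used in practice converges up to an exponentially small
residual. They leave open whether the underlying boundary value problem is
exactly solvable, and whether the theory extends to fluid equations.

For fluids, the quasi-geostrophic limit is classical \cite{EM}, and exponential
estimates are known for several classes of analytic evolution equations
\cite{KW,MS}. The work closest to ours is by Temam and Wirosoetisno \cite{TW07}.
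They proved balance up to an error $\exp(-c\eps^{-1/4})$ for Gevrey solutions of
the viscous primitive equations over times of order one, and suggested that it
might persist for times of order $1/\eps$. Their later long-time result
\cite{TW10} relies on dissipation. Without dissipation there is a basic
obstacle. Potential vorticity is stirred into ever finer filaments, and the
general bound on its gradient grows doubly exponentially. Estimates that depend
polynomially on this gradient therefore expire at times of order
$\log\log(1/\eps)$, the order that also appears in lifespan bounds for the
related low Mach number limit \cite{HS}. What the dynamics does preserve is the
supremum of the potential vorticity.

In this paper, we show that this supremum alone controls balance in the inviscid
rotating shallow water equations. First, we construct a slow manifold, the graph
of a map $G$, over an $L^\infty$-ball of linearized potential vorticities $\ell$.
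Its invariance defect is at most $\re^{-c/\sqrt\eps}$, with no derivative of
$\ell$ entering the constants. Second, the distance
$I=\|U-G(\ell)\|_{L^2}$ of a solution $U$ from the manifold satisfies
\begin{equation*}
  I(t)\le C\,\re^{C\sqrt\eps\,|t|}\,\bigl(I(0)+\re^{-c/\sqrt\eps}\bigr)
\end{equation*}
for as long as $U$ is Lipschitz and $|U|\le\eps^{-1/2}$. The Lipschitz constant
plays no role. Thus exponential balance persists on the time scale $1/\eps$
proposed in \cite{TW07}, however unstable the vortical motion may be. Third, we
prove that these two hypotheses on $U$ hold up to times of order $\eps^{-1/2}$,
so that the result is unconditional there. We do not prove that they hold up to
times of order $1/\eps$. Fourth, optimal balance computes $G$ with an
exponentially small error. For a fixed smooth basepoint, its boundary value
problem is exactly solvable and nudging converges at rate $O(\eps)$ per cycle.

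Several ingredients have a history. Defining balance by truncating a hierarchy
of time derivatives goes back to Kreiss \cite{Kreiss} and, for potential
vorticity inversion, to McIntyre and Norton \cite{MN}. We use material
derivatives, organized as in the Lagrangian recursion of Zheligovsky and Frisch
\cite{ZF}. For the Euler equations with bounded vorticity, Gevrey regularity of
particle paths is due to Gamblin \cite{Gamblin}; see also \cite{Sueur}. We also
use relative energy \cite{Dafermos}, Yudovich's $L^p$ argument \cite{Yudovich},
normal forms \cite{Shatah}, and estimates with loss of regularity \cite{BC}.

The paper is organized as follows. Section~\ref{s.model} introduces the
equations. The slow manifold is constructed in Section~\ref{s.manifold}. Our
main results are Theorem~\ref{t.balance} in Section~\ref{s.balance} and its
unconditional version, Theorem~\ref{t.life} in Section~\ref{s.regularity}.
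Section~\ref{s.ob} treats optimal balance and nudging. We close with a
discussion of limitations. An appendix contains the product and commutator
estimates.

\section{The model}
\label{s.model}

On the torus $(\R/2\pi\mathbb Z)^2$, we consider
\begin{subequations}\label{e.sw}
\begin{align}
  \partial_t u+\rho\,u\cdot\nabla u+\eps^{-1}(u^\perp+\nabla h)&=0\,,\\
  \partial_t h+\rho\dv(hu)+\eps^{-1}\dv u&=0\,,
\end{align}
\end{subequations}
where $u=(u^1,u^2)$ is the velocity, $u^\perp=(-u^2,u^1)$, and $n=1+\eps\rho h$
is the layer depth. For $\rho\equiv1$, these are the rotating shallow water
equations in quasi-geostrophic scaling, with time measured in eddy turnover
times. To cover optimal balance, we also allow $\rho$ to be a \emph{ramp}. This
is a nondecreasing function of $t$ with $\rho=0$ for $t\le0$, $\rho=1$ for
$t\ge T$, and
\begin{equation}\label{e.gevrey}
  |\rho^{(k)}|\le C_\rho\,k!^2\,\beta^{-k}\quad\text{for all }k\ge0\,.
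\end{equation}
The exponential ramp of \cite{GMO,MMO} satisfies \eqref{e.gevrey} uniformly in
$T\ge1$. We fix $C_\rho$, $\beta$, and a number $M>0$, which need not be small.
Unless stated otherwise, all constants depend only on these three numbers, and
$\eps$ is sufficiently small in terms of them.

For $U=(u,h)$ and $V=(w,\eta)$, set
\begin{equation*}
  LU=(u^\perp+\nabla h,\ \dv u)\,,\qquad
  B(U,V)=(u\cdot\nabla w,\ u\cdot\nabla\eta+h\dv w)\,.
\end{equation*}
Then \eqref{e.sw} reads $\partial_tU+F(U)=0$ with
$F(U)=\eps^{-1}LU+\rho B(U,U)$. The linearized potential vorticity and the
potential vorticity anomaly are
\begin{equation*}
  \ell=\curl u-h\quad\text{and}\quad q=\ell/n\,.
\end{equation*}
The operator $L$ is skew. Its kernel consists of the geostrophic states
$G_0\ell=(\nabla^\perp\psi,\psi)$ with $\psi=(\Delta-1)^{-1}\ell$, and the
orthogonal projection onto the kernel is $PU=G_0(\curl u-h)$. We write $Q=1-P$.
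The nonzero eigenvalues of $L$ at wavenumber $k$ are $\pm\ri(1+|k|^2)^{1/2}$, so
$\|QU\|_{H^s}=\|LU\|_{H^{s-1}}$.

With $D_t=\partial_t+\rho u\cdot\nabla$, every Lipschitz solution satisfies
\begin{equation}\label{e.pv}
  \partial_t\ell+\rho\dv(u\ell)=0\,,\qquad D_tq=-\eps\rho'hq/n\,.
\end{equation}
Hence, on any time interval on which $|U|\le\eps^{-1/2}$,
\begin{equation}\label{e.pvbound}
  \|\ell(t)\|_\infty\le(1+C\sqrt\eps)\,\|\ell(t_0)\|_\infty\,.
\end{equation}
Here $\|\cdot\|_p$ is the $L^p$ norm, and we abbreviate $\|\cdot\|=\|\cdot\|_2$.

We recall the standard energy estimate. Let $U$ be a Lipschitz solution with
$\eps|h|\le\frac12$, and put $\|V\|_n^2=\int n|w|^2+\eta^2$. If
$\partial_tV+\eps^{-1}LV+\rho B(U,V)=f$, then
\begin{equation}\label{e.energy}
  \Bigl|\frac{\dd}{\dd t}\|V\|_n\Bigr|
  \lesssim(1+\|\nabla U\|_\infty)\,\|V\|_n+\|f\|\,.
\end{equation}
Indeed, $\partial_tn+\rho\dv(nu)=\eps\rho'h$, and the singular terms add up to
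$-\eps^{-1}\int n\dv(\eta w)=\rho\int\eta\,w\cdot\nabla h$. By the usual
commutator estimates, a norm equivalent to $\|U\|_{H^3}$ then grows at a rate of
at most $C(1+\|\nabla U\|_\infty)$. Solutions in $H^3$ exist locally, are
unique, and can be continued while this norm is bounded and $\eps|h|\le\frac12$
\cite{Majda}.

Finally, let $\Delta_j$, $j\ge0$, be the Littlewood--Paley blocks and
$S_j=\sum_{i<j}\Delta_i$; see \cite{BCD}. We write
\begin{equation*}
  |f|_a=\sup_j2^{ja}\|\Delta_jf\|_\infty\,,\qquad
  \|f\|_{(a)}=\sup_j2^{ja}\|\Delta_jf\|\,.
\end{equation*}
The first is the norm of the H\"older--Zygmund space $\cC^a$. Recall that
$L^p\subset\cC^{-2/p}$ and $H^{-1}\subset\cC^{-2}$. Calder\'on--Zygmund operators
have norm $O(p)$ on $L^p$ for $p\ge2$.

\section{The slow manifold}
\label{s.manifold}

To motivate the construction, take a smooth solution and fix $t$. Let
$X(x,\tau)$ be the position at time $t+\tau$ of the particle that is advected by
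$\rho u$ and located at $x$ at time $t$. Let $v$ and $H$ be the values of $u$ and
$h$ at this particle. With $\varrho(\tau)=\rho(t+\tau)$, we have
\begin{equation}\label{e.xi}
  X=x+\xi\,,\qquad \xi=\int_0^\tau\varrho\,v\,\dd\tau'\,.
\end{equation}
We identify one-forms with vector fields and two-forms with functions, so that
the exterior derivative $\dd$ is $\nabla$ or $\curl$. We write
$\{f,g\}=\dd f\wedge\dd g=\curl(f\nabla g)$ and set
\begin{equation}\label{e.forms}
\begin{aligned}
  J&=1+\dv\xi+\{\xi^1,\xi^2\}\,,&\mu&=HJ\,,\\
  \theta&=v\cdot\dd X\,,&
  \kappa&=v^\perp\cdot\dd X+\dd H-\eps\varrho\,v\cdot\dd v\,.
\end{aligned}
\end{equation}
The momentum equation then reads $\eps\partial_\tau\theta+\kappa=0$, and the
conservation law for $\ell$ reads $\dd\theta-\mu=\ell$.

From now on, we regard \eqref{e.xi} and \eqref{e.forms} as definitions of formal
power series in $\tau$, with $\varrho$ the Taylor series of $\rho$ at $t$.
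Subscripts denote coefficients, and $\Pi$ is truncation to degree $N$. Given
$\ell$, we look for a polynomial $Z=(v,H)$ of degree at most $N$ such that
\begin{subequations}\label{e.hier}
\begin{align}
  \eps\partial_\tau\Pi\theta+\Pi\kappa&=0\,,\label{e.hier1}\\
  \eps\partial_\tau\Pi\mu+\Pi\,\dd\kappa&=0\,,\label{e.hier2}\\
  \Pi(\dd\theta-\mu)&=\ell\,.\label{e.hier3}
\end{align}
\end{subequations}
Given \eqref{e.hier3}, equation \eqref{e.hier2} is the curl of \eqref{e.hier1}.
We write the system as
\begin{equation}\label{e.linear}
  v^\perp+\nabla H=-A^u\,,\qquad\dv v=-A^h\,,\qquad\curl v-H=\ell+A^\ell\,,
\end{equation}
where $A(Z)=(A^u,A^h,A^\ell)$ is given by
\begin{align*}
  A^u&=\eps\partial_\tau\Pi\theta
       +\Pi\bigl(v^\perp\cdot\dd\xi-\eps\varrho\,v\cdot\dd v\bigr)\,,\\
  A^h&=\eps\partial_\tau\Pi\mu+\Pi\bigl(\{v^1,\xi^2\}-\{v^2,\xi^1\}\bigr)\,,\\
  A^\ell&=\Pi\bigl(H(J-1)-\{v^1,\xi^1\}-\{v^2,\xi^2\}\bigr)\,.
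\end{align*}
Let $\langle\cdot\rangle$ denote the spatial mean, and let $\Delta^{-1}$ vanish on
constants. Define $S(f^u,f^h,f^\ell)=(v,H)$ by
\begin{equation*}
  H=(\Delta-1)^{-1}(f^\ell-\dv f^u)\,,\qquad
  v=\nabla^\perp\Delta^{-1}(f^\ell+H)-\nabla\Delta^{-1}f^h+\langle f^u\rangle^\perp\,.
\end{equation*}
This Fourier multiplier has order $-1$, and $S(0,0,\ell)=G_0\ell$. Every solution
of \eqref{e.linear} satisfies
\begin{equation}\label{e.fix}
  Z=G_0\ell+SA(Z)\,.
\end{equation}

For a small constant $\gamma>0$, to be fixed independently of $\eps$, we choose
\begin{equation}\label{e.param}
  N=\Bigl\lfloor\frac\gamma{\sqrt\eps}\Bigr\rfloor\,,\qquad
  \sigma=\frac1{8(N+1)}\,,\qquad r=\gamma\sigma\,,
\end{equation}
so that $r/\sigma=\gamma$ and $\eps N/r\le16\gamma$. For $0\le s\le\frac14$, we
use the norms
\begin{equation*}
  \|f\|_{\cX^s}=\sum_{k=0}^{N+1}r^k\,|f_k|_{1-s-k\sigma}\,,\qquad
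  \|f\|_{\cY^s}=\sum_{k=0}^{N+1}r^k\,|f_k|_{-s-k\sigma}\,.
\end{equation*}
Thus each power of $\tau$ costs $\sigma$ derivatives. The operators
$\nabla\colon\cX^s\to\cY^s$ and $S\colon\cY^s\to\cX^s$ and the embedding
$\cX^s\subset\cY^0$ are uniformly bounded.

\begin{lemma}\label{l.calc}
Let $\gamma\le4\beta$ and $s,s'\in[0,\frac14]$. With constants independent of
$\gamma$, the following holds.
\begin{enumerate}
\item Multiplication by $\varrho$ is bounded on $\cX^s$ and $\cY^s$, and
$\|fg\|_{\cY^s}\lesssim\|f\|_{\cX^{s'}}\|g\|_{\cY^s}$.
\item If $s+s'\le\frac14$, then
$\|\{f,g\}\|_{\cY^{s+s'}}\lesssim\sigma^{-1}\|f\|_{\cX^s}\|g\|_{\cX^{s'}}$,
provided that $f_0=0$ when $s<\sigma$ and $g_0=0$ when $s'<\sigma$.
\item If $s\ge\sigma$, then
$\|\int_0^\tau f\|_{\cX^{s-\sigma}}\le r\|f\|_{\cX^s}$ and
$\|\partial_\tau\Pi f\|_{\cY^s}\le Nr^{-1}\|f\|_{\cY^{s-\sigma}}$.
\end{enumerate}
\end{lemma}

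\begin{proof}
Since $(N+1)r\le\beta/2$, condition \eqref{e.gevrey} gives
$\sum_{k\le N+1}|\varrho_k|r^k\le2C_\rho$. As $k\sigma\le\frac18$, the product
and bracket estimates follow by applying Lemma~\ref{l.product} of the appendix to
each pair of coefficients. Part (3) is a shift of the index.
\end{proof}

\begin{proposition}\label{p.fix}
There is a constant $C_1$ such that, for $\gamma$ small enough and every complex
valued $\ell$ with $\|\ell\|_\infty<3M$, system \eqref{e.hier} has a unique
solution in the ball $\|Z\|_{\cX^\sigma}\le C_1$. For every $Z$ in this ball and
every polynomial $Y$ of degree at most $N$,
\begin{equation}\label{e.contract}
  \|SA'(Z)Y\|_{\cX^s}\le\tfrac12\,\|Y\|_{\cX^s}
  \quad\text{for }\sigma\le s\le\tfrac14\,.
\end{equation}
This estimate remains true when $r$ is replaced by $r/2$ in the norms.
\end{proposition}

\begin{proof}
Step 1: Solve \eqref{e.fix}. Choose $C_1$ such that
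$\|G_0\ell\|_{\cX^\sigma}\le C_1-1$. Let $Z$ lie in the ball, and let $\delta$
denote the derivative in a direction $Y$ with $\|Y\|_{\cX^s}=1$. Both $\xi$ and
$\delta\xi$ vanish at $\tau=0$. Lemma~\ref{l.calc} therefore gives, with
constants independent of $\gamma$,
\begin{gather}
  \|\xi\|_{\cX^0}+\|\delta\xi\|_{\cX^{s-\sigma}}\lesssim r\,,\qquad
  \|J-1\|_{\cY^0}+\|\delta J\|_{\cY^{s-\sigma}}\lesssim r+r^2/\sigma\lesssim r\,,
  \notag\\
  \|(\theta,\mu)\|_{\cY^0}+\|(\delta\theta,\delta\mu)\|_{\cY^{s-\sigma}}\lesssim1\,.
  \label{e.thetamu}
\end{gather}
We measure the terms of $A$ in $\cY^\sigma$ and their derivatives in $\cY^s$. The
terms with $\eps\partial_\tau\Pi$ are $O(\eps N/r)$ and the brackets are
$O(r/\sigma)$. The terms $v^\perp\cdot\dd\xi$ and $H(J-1)$ are $O(r)$, and
$\eps\varrho\,v\cdot\dd v$ is $O(\eps)$. All of these are $O(\gamma)$, also with
$r/2$ in place of $r$. For small $\gamma$, we obtain \eqref{e.contract}, and the
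right hand side of \eqref{e.fix} is a contraction of the ball.

Step 2: Show that the fixed point solves \eqref{e.hier}. Let $\alpha$ be the left
hand side of \eqref{e.hier1}. By the definition of $S$, equation \eqref{e.hier3}
holds, $\dv\alpha=0$, $\langle\alpha\rangle=0$, and $\dv v+A^h$ is constant in
space. By \eqref{e.hier3}, this last expression equals $\curl\alpha$, so it has
zero mean and vanishes. Hence $\alpha=0$.
\end{proof}

We define $G(\ell,t)=Z_0$. When $\rho\equiv1$, we write $G(\ell)$.

\begin{theorem}[Slow manifold]\label{t.manifold}
Let $\ell$ and $\ell'$ be real with supremum norm at most $2M$. Then
$U=(u,h)=G(\ell,t)$ satisfies $\curl u-h=\ell$ and
\begin{gather}
  |U|_1+|\nabla h|_{3/4}+|\dv u|_{3/4}\le C\,,\qquad
  \|\nabla U\|_p\le Cp\quad(p\ge2)\,,\label{e.Gbound}\\
  |G(\ell,t)-G_0\ell|_{3/4}\le C\eps\,,\qquad
  |G(\ell,t)-G(\ell',t)|_{3/4}\le C\,|\ell-\ell'|_{-1/4}\,.\label{e.Glip}
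\end{gather}
For a ramp, $G(\ell,0)=G_0\ell$ and $G(\ell,T)=G(\ell)$. If $\ell$ is smooth, then
so is $U$, with $\|U\|_{H^3}\le C(1+\|\ell\|_{W^{3,\infty}})^3$, and the invariance
defect
\begin{equation}\label{e.defect}
  R(\ell,t)=\partial_tG-\rho\,DG(\ell,t)\dv(u\ell)+F(U)
\end{equation}
satisfies $\|R\|_\infty\le\re^{-c/\sqrt\eps}$.
\end{theorem}

\begin{proof}
Step 1: Bound $G$. As $\xi_1=\rho v_0$, the coefficient of $\tau^0$ in
\eqref{e.hier} reads
\begin{equation}\label{e.zero}
  \eps v_1+u^\perp+\nabla h=0\,,\qquad\eps H_1+n\dv u=0\,,\qquad\curl u-h=\ell\,.
\end{equation}
We have $|Z_0|_{3/4}\lesssim1$ and $\eps|Z_1|_{3/4}\lesssim\eps/r\lesssim1$, which
gives \eqref{e.Gbound}. Next, $Z_1=SA_1$. The terms of $A_1$ with a factor $\eps$
are $O(\eps r^{-2})=O(1)$ in $\cC^{-1/4}$. The other terms are quadratic in $Z_0$
and $\nabla Z_0$, hence bounded in $L^8\subset\cC^{-1/4}$. Thus
$|Z_1|_{3/4}\lesssim1$, and the first estimate in \eqref{e.Glip} follows from
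\begin{equation}\label{e.GG0}
  G(\ell,t)-G_0\ell=\eps\,S(v_1,H_1/n,0)\,.
\end{equation}
The second follows from \eqref{e.contract} with $s=\frac14$. At $t=T$, we have
$\varrho=1$. At $t=0$, we have $\varrho=0$, and $Z=G_0\ell$ solves \eqref{e.fix}.

Step 2: Obtain smoothness. By the implicit function theorem, $Z\in\cX^\sigma$ is
smooth in $(\ell,t)$ and holomorphic in $\ell\in L^\infty$. Its derivatives with
respect to $\ell$ are bounded uniformly in $\eps$ by Cauchy's estimate. By
uniqueness, $\ell\mapsto Z$ commutes with translations. Differentiating with
respect to the translation, we find that $Z$ is smooth in $x$ when $\ell$ is,
that the $H^3$ bound holds, and that
\begin{equation}\label{e.gradZ}
  \|\nabla Z\|_{\cX^\sigma}\lesssim\|\nabla\ell\|_\infty\,.
\end{equation}
By \eqref{e.contract}, the constant in \eqref{e.gradZ} is independent of $\gamma$.

Step 3: Derive an equation for the defect. Let $\ell$ vary in time such that
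$\partial_t\ell=-\rho\dv(u\ell)$ at the instant under consideration. Set
\begin{equation*}
  \cD=\partial_t+\mathcal L_{\rho u}-\partial_\tau\,,\qquad E=\cD Z\,,
\end{equation*}
where $\mathcal L$ is the Lie derivative and the components of $Z$ and $X$ are
treated as scalars. Then $E$ has degree at most $N$, and \eqref{e.zero} gives
$E_0=D_tZ_0-Z_1=R$.

The operator $\cD$ is a derivation that commutes with $\dd$ and $\partial_\tau$.
It annihilates $\varrho$ and the two-form $\ell$. Moreover, $\cD X$ vanishes at
$\tau=0$, so $\cD X=\int_0^\tau\varrho\,\cD v$. Consequently, $\cD$ acts on the
forms $\theta$, $\kappa$, and $\mu$ as the derivative with respect to $Z$ in the
direction $E$. It fails to commute with $\Pi$ only at the top degree:
\begin{equation*}
  \cD\Pi f=\Pi\cD f+f^\sharp\,,\qquad f^\sharp=(N+1)\,f_{N+1}\,\tau^N\,.
\end{equation*}
Applying $\cD$ to the three equations \eqref{e.hier}, we obtain
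\begin{equation}\label{e.E}
  E=SA'(Z)E+Sg\,,\qquad
  g=\bigl(\eps\partial_\tau\theta^\sharp+\kappa^\sharp,\
  \eps\partial_\tau\mu^\sharp+(\dd\kappa)^\sharp,\ (\mu-\dd\theta)^\sharp\bigr)\,.
\end{equation}

Step 4: Estimate $E$. The series $\theta$ and $\mu$ are bounded in $\cY^0$ by
\eqref{e.thetamu}. Likewise, $\kappa$, $\dd\kappa$, and $\dd\theta$ are bounded in
$\cY^\sigma$. Since
$\|f^\sharp\|_{\cY^{s+\sigma}}\le(N+1)r^{-1}\|f\|_{\cY^s}$, we find
$\|g\|_{\cY^{2\sigma}}\lesssim N^2$. Only the degrees $N-1$ and $N$ occur in $g$,
so halving $r$ reduces its norm to $O(N^22^{-N})$. Now \eqref{e.contract}, with
$s=2\sigma$ and radius $r/2$, gives $|E_0|_{3/4}\lesssim N^22^{-N}$. By
\eqref{e.param}, this is the claim.
\end{proof}

\section{Persistence of balance}
\label{s.balance}

Two nearby solutions of \eqref{e.sw} may separate quickly along the slow
manifold. We therefore compare a solution, at each time, with the balanced state
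that has the same $\ell$. This requires an estimate on $DG$ at the level of the
energy. Let $\varphi$ be a nonnegative mollifier supported in a ball of radius
$d=2^{-1/\sigma}$. Note that $d$ is exponentially small in $\eps^{-1/2}$.

\begin{lemma}\label{l.K}
For $\gamma$ small enough and $\|\ell\|_\infty\le2M$, the operator
$\cK=DG(\varphi*\ell,t)-G_0$ satisfies
$\|\cK f\|_{H^1}\lesssim\sqrt\eps\,\|f\|_{H^{-1}}$ for all $f\in L^\infty$.
\end{lemma}

\begin{proof}
Let $Z$ be the solution of \eqref{e.hier} for $\varphi*\ell$. Until $\gamma$ is
fixed below, constants are independent of $\gamma$. By Proposition~\ref{p.fix}
and \eqref{e.gradZ},
\begin{equation*}
  r^k\,\|\Delta_j\nabla Z_k\|_\infty
  \lesssim2^{j(k+1)\sigma}\min\{1,2^{1/\sigma-j}\}\,.
\end{equation*}
Summing over $j$ gives $r^k\|\nabla Z_k\|_\infty\lesssim2^k/\sigma$. For a function
space $\mathcal B$, write
$[f]_{\mathcal B}=\sum_{k\le N}(r/4)^k\|f_k\|_{\mathcal B}$. Then
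\begin{equation*}
  [Z]_{W^{1,\infty}}\lesssim1/\sigma\,,\qquad
  [\xi]_{W^{1,\infty}}+[J-1]_{L^\infty}\lesssim r/\sigma=\gamma\,.
\end{equation*}

We repeat Step~1 of Proposition~\ref{p.fix} for a direction $Y$ with
$[Y]_{L^2}=1$. We now use that Lipschitz functions are multipliers on $H^{-1}$
and that $\|\{f,g\}\|_{H^{-1}}\le\|f\|\,\|\nabla g\|_\infty$. This gives
\begin{equation*}
  [\delta\xi]_{L^2}+[\delta J]_{H^{-1}}\lesssim r\,,\qquad
  [(\delta\theta,\delta\mu)]_{H^{-1}}\lesssim1\,,\qquad
  [\delta A]_{H^{-1}}\lesssim\frac{\eps N}r+\frac r\sigma+\frac\eps\sigma
  \lesssim\gamma\,.
\end{equation*}
We fix $\gamma$ so small that $SA'(Z)$ has norm at most $\frac12$ with respect to
$[\,\cdot\,]_{L^2}$. Then the derivative $\delta Z$ of the solution in the
direction $f$ obeys $[\delta Z]_{L^2}\lesssim\|f\|_{H^{-1}}$. In particular,
$\|\delta Z_0\|+r\|\delta Z_1\|\lesssim\|f\|_{H^{-1}}$. Differentiating
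\eqref{e.GG0} gives the claim, as $\eps/r\lesssim\sqrt\eps$.
\end{proof}

\begin{theorem}[Persistence of balance]\label{t.balance}
Let $U$ be a Lipschitz solution of \eqref{e.sw} on a time interval containing
$t_0$, with $|U|\le\eps^{-1/2}$ and $\|\ell(t_0)\|_\infty\le M$. Then the imbalance
$I(t)=\|U(t)-G(\ell(t),t)\|$ satisfies
\begin{equation}\label{e.main}
  I(t)\le C\,\re^{C\sqrt\eps\,|t-t_0|}\,\bigl(I(t_0)+\re^{-c/\sqrt\eps}\bigr)\,.
\end{equation}
The constants do not depend on any derivative of $U$.
\end{theorem}

\begin{proof}
By \eqref{e.pvbound}, $\|\ell(t)\|_\infty\le2M$ throughout. Let
$\delta=\re^{-c/\sqrt\eps}$, with $c$ so small that $d^{1/4}\le\delta$ and that the
defect bound of Theorem~\ref{t.manifold} holds.

Step 1: Choose the reference state. Put
\begin{equation*}
  \hat U=G(\varphi*\ell,t)\,,\quad U'=G_0(\ell-\varphi*\ell)\,,\quad
  \bar U=\hat U+U'\,,\quad W=(w,\eta)=U-\bar U\,.
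\end{equation*}
The states $U$ and $\bar U$ have the same $\ell$, so $PW=0$. Since
$|\ell-\varphi*\ell|_{-1/4}\lesssim d^{1/4}$, we have $\|U'\|_\infty\lesssim\delta$
and, by \eqref{e.Glip}, $\|\bar U-G(\ell,t)\|_\infty\lesssim\delta$. It therefore
suffices to estimate $\|W\|$. Also, $\bar U$ is bounded and
$\|\nabla\bar U\|_p\lesssim p$.

Let $\cG f=G_0f+\cK(\varphi*f)$, so that $\|\cG\dv f\|\lesssim\|f\|$. By
\eqref{e.pv}, $\partial_t\bar U=\partial_tG-\rho\,\cG\dv(u\ell)$, where
$\partial_tG$ is the partial derivative at $(\varphi*\ell,t)$. Hence
\begin{gather}
  \partial_tW=-F(U)+F(\bar U)+\rho\,\cG\dv(w\ell)-\bar R\,,\label{e.W}\\
  \bar R=\partial_tG+F(\bar U)-\rho\,\cG\dv(\bar u\ell)\,.\notag
\end{gather}

Step 2: Show that $\|\bar R\|\lesssim\delta$. We have $LU'=0$, and
$PB(U,U)=G_0\dv(u(\curl u-h))$ for every state $U$. Comparing with
\eqref{e.defect}, we find
\begin{equation*}
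  \bar R-R(\varphi*\ell,t)=\rho\,Q\bigl(B(U',\bar U)+B(\hat U,U')\bigr)
  -\rho\,\cK\dv\bigl(\varphi*(\bar u\ell)-\hat u\,(\varphi*\ell)\bigr)\,.
\end{equation*}
The last term is $O(\delta)$ by Lemma~\ref{l.K}, because
$|\bar u(x-y)-\hat u(x)|\lesssim\delta$ for $|y|\le d$. As $\dv u'=0$ and
$|\nabla h'|=|u'|$, all terms in the first bracket are $O(\delta)$ in $L^2$, except
for
\begin{equation*}
  \hat u\cdot\nabla u'=u'\cdot\nabla\hat u-u'\dv\hat u+\nabla^\perp\psi\,,\qquad
  \psi=\hat u^\perp\cdot u'\,.
\end{equation*}
But $Q(\nabla^\perp\psi,0)=-Q(0,\psi)$, which is $O(\delta)$ as well.

Step 3: Differentiate the relative energy. Let
\begin{equation*}
  \cE=\int\tfrac12n|w|^2+\tfrac12\eta^2+\eps\rho\,\eta\,\bar u\cdot w\,,
\end{equation*}
which is comparable to $\|W\|^2$. Its gradient with respect to $W$ is
\begin{equation*}
  Y=(Y^u,Y^h)=\bigl(nu-\bar n\bar u,\
  \eta+\tfrac12\eps\rho\,(|u|^2-|\bar u|^2)\bigr)\,.
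\end{equation*}
Since $\|W\|_\infty\lesssim\eps^{-1/2}$, we have
$\|Y-W\|\lesssim\sqrt\eps\,\|W\|$. Further,
\begin{equation}\label{e.dE}
  \frac{\dd\cE}{\dd t}=\langle Y,\partial_tW\rangle_{L^2}
  +\eps\rho\int\bigl(\tfrac12|w|^2\partial_t\bar h+\eta\,w\cdot\partial_t\bar u\bigr)
  +\eps\rho'\int\bigl(\tfrac12h|w|^2+\eta\,\bar u\cdot w\bigr)\,.
\end{equation}
The last term is $O(\sqrt\eps\,\cE)$. In vorticity form,
\begin{equation*}
  \eps F(U)=\bigl((1+\eps\rho q)\,nu^\perp+\nabla(h+\tfrac12\eps\rho|u|^2),\
  \dv(nu)\bigr)\,.
\end{equation*}
With $\bar q=\ell/\bar n$, we have $(q-\bar q)\bar n=-\eps\rho q\eta$, so that
\begin{equation*}
  F(U)-F(\bar U)=\eps^{-1}\bigl((1+\eps\rho q)(Y^u)^\perp+\nabla Y^h,\ \dv Y^u\bigr)
  -\eps\rho^2q\eta\,(\bar u^\perp,0)\,.
\end{equation*}
The first term is orthogonal to $Y$, and the second is $O(\eps\|W\|)$. Next, $W$
is orthogonal to the range of $G_0$, whence
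\begin{equation*}
  \langle Y,\cG\dv(w\ell)\rangle_{L^2}
  =\langle Y-W,G_0\dv(w\ell)\rangle_{L^2}
  +\langle Y,\cK(\varphi*\dv(w\ell))\rangle_{L^2}=O(\sqrt\eps\,\cE)
\end{equation*}
by Lemma~\ref{l.K}. Altogether,
$|\langle Y,\partial_tW\rangle_{L^2}|\lesssim\sqrt\eps\,\cE+\delta\,\cE^{1/2}$.

Step 4: Estimate the middle term of \eqref{e.dE}. Write
$\partial_t\bar U=f-\rho\,\cG\dv(w\ell)$, where
$f=\partial_tG-\rho\,\cG\dv(\bar u\ell)$. The second part contributes
$O(\eps\|W\|_\infty\|W\|^2)=O(\sqrt\eps\,\cE)$.

For bounded $g$, both $G_0\dv g$ and $\cK\dv g$ have $L^p$ norm
$O(p\|g\|_\infty)$. This follows from the Calder\'on--Zygmund inequality and from
Lemma~\ref{l.K} with Sobolev embedding, respectively. By \eqref{e.zero},
$F(\hat U)=\rho\,\hat u\cdot\nabla\hat U-Z_1$ is also $O(p)$ in $L^p$. Solving
\eqref{e.defect} for $\partial_tG$, we conclude that $\|f\|_p\lesssim p$. With
$p=\eps^{-1/2}$, H\"older's inequality gives
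\begin{equation*}
  \eps\int|f|\,|W|^2\lesssim\eps p\,\|W\|^{2-2/p}\,\|W\|_\infty^{2/p}
  \lesssim\sqrt\eps\,(\cE+\delta^2)\,,
\end{equation*}
because $\delta^{-2/p}$ and $\eps^{-1/p}$ are bounded.

We have shown that $|\dd\cE/\dd t|\lesssim\sqrt\eps\,(\cE+\delta^2/\eps)$.
Gronwall's inequality gives \eqref{e.main}, with a smaller value of $c$.
\end{proof}

\section{Persistence of regularity}
\label{s.regularity}

It remains to rule out that the waves, although small, steepen into shocks. The
$H^3$ norm may grow too fast to be useful here. We show instead that $\nabla h$
and $\dv u$ have H\"older norms that grow at most exponentially, however rough
the potential vorticity becomes.

\begin{proposition}\label{p.reg}
Let $\rho\equiv1$, and let $U\in C([0,t_1];H^3)$ be a solution of \eqref{e.sw} with
\begin{equation}\label{e.boot}
  \|U\|_\infty+\|\ell\|_\infty+|\nabla h|_{1/2}+|\dv u|_{1/2}\le C_0\,.
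\end{equation}
Then, with constants depending only on $C_0$, for $t\le\min\{t_1,c/\eps\}$,
\begin{equation}\label{e.reg}
  |\nabla h(t)|_{2/3}+|\dv u(t)|_{2/3}
  \le C\,\re^{Ct}\,\bigl(\eps^{-1}+\|U(0)\|_{H^3}\bigr)^C\,.
\end{equation}
The same holds backward in time.
\end{proposition}

\begin{proof}
By \eqref{e.boot}, $|u|_1\lesssim1$, and $\nu=1+|\nabla u|$ satisfies
$\|\nu\|_p\lesssim p$. Set $U^{(k)}=(\eps D_t)^kU$ and $\Lambda=(1-\Delta)^{1/2}$.
For $s\in[-\frac14,-\frac18]$, we estimate
\begin{equation*}
  a=h^{(3)}\,,\qquad b=\Lambda^{-1}\dv u^{(3)}\,,\qquad
  X=\eps^{-2}+\|a\|_{(s)}+\|b\|_{(s)}\,.
\end{equation*}
All constants are uniform in $s$. Since $U^{(k)}\in H^{3-k}$ for $k\le3$, the
quantity $X$ is finite, and $X(0)\lesssim(\eps^{-1}+\|U(0)\|_{H^3})^C$.

Step 1: Control the lower derivatives by $X$. As
$[D_t,\partial_i]=-\partial_iu\cdot\nabla$, we have
\begin{equation}\label{e.levels}
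  u^{(k+1)}+u^{(k)\perp}+\nabla h^{(k)}=f_k\,,\qquad
  h^{(k+1)}+n\dv u^{(k)}=g_k\,.
\end{equation}
Here $f_0=g_0=0$ and, with $((\nabla u)^T\nabla h)_i=\partial_iu\cdot\nabla h$,
\begin{align*}
  f_{k+1}&=\eps D_tf_k+\eps(\nabla u)^T\nabla h^{(k)}\,,\\
  g_{k+1}&=\eps D_tg_k+\eps n\tr(\nabla u\nabla u^{(k)})-\eps h^{(1)}\dv u^{(k)}\,.
\end{align*}
In particular, $|U^{(1)}|_{1/2}\lesssim1$. Let $\Theta=|\nabla U^{(1)}|+|U^{(2)}|$.
The recursion, together with $\curl u=q+(1+\eps q)h$ and $D_tq=0$, gives the
pointwise bounds
\begin{equation*}
  |f_1|+|g_1|+|\curl u^{(1)}|\lesssim\nu^2\,,\qquad
  |f_2|+|g_2|+|\curl u^{(2)}|\lesssim\nu\Theta+\nu^3\,,
\end{equation*}
as well as
\begin{equation}\label{e.top}
\begin{aligned}
  f_3/\eps&=3(\nabla u)^T\nabla h^{(2)}+(\nabla u^{(2)})^T\nabla h
    +O(\Theta^2+\nu^4)\,,\\
  g_3/\eps&=4n\tr(\nabla u\nabla u^{(2)})-a\dv u-3h^{(1)}\dv u^{(2)}
    +O(\Theta^2+\nu^4)\,.
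\end{aligned}
\end{equation}

From \eqref{e.levels} with $k=1$, we get $|U^{(2)}|_{-1/2}\lesssim1$ and
$\|\nabla U^{(1)}\|_p\lesssim1+\|U^{(2)}\|_p$ for each fixed $p\ge2$. Put
$X'=1+\|U^{(2)}\|_{(1+s)}$. Interpolation between $L^2$ and $L^\infty$ gives
$\|\Delta_jU^{(2)}\|_{9/2}\lesssim2^{-j/18}X'^{4/9}$. Hence
$\|\Theta\|_{9/2}\lesssim X'^{4/9}$, and $f_2$, $g_2$, and $\curl u^{(2)}$ are
$O(X'^{4/9})$ in $L^2$. By \eqref{e.levels} with $k=2$, up to errors of this size
in $L^2$,
\begin{equation}\label{e.elliptic}
  u^{(3)}\approx-\nabla h^{(2)}\approx\nabla\Delta^{-1}\Lambda b\,,\qquad
  \nabla u^{(2)}\approx-\nabla^2\Delta^{-1}(a/n)\,.
\end{equation}
Thus $X'\lesssim X+X'^{4/9}$, that is, $X'\lesssim X$. The same equations show
that
\begin{equation}\label{e.lower}
  \|a\|_{H^{-1}}+\|b\|_{H^{-1}}+\|\curl u^{(3)}\|_{H^{-1}}\lesssim X^{4/9}\le\eps X\,,
\end{equation}
and the remainders in \eqref{e.top} are $O(X)$ in $L^2$. Finally,
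$\|U^{(2)}\|_6\lesssim X'$, so $|U^{(1)}|_{2/3}\lesssim X$. Hence the left hand
side of \eqref{e.reg} is $O(X)$.

Step 2: Localize in frequency. Fix $j\ge20$, and let $\tilde u=S_{j-10}u$ and
$\tilde c=S_{j-10}\sqrt n$. In the supremum norm,
\begin{gather*}
  \nabla\tilde u=O(j)\,,\quad\nabla^2\tilde u=O(2^j)\,,\quad
  \eps\partial_t\tilde u=O(1+\eps j)\,,\\
  |\tilde c-1|+|\nabla\tilde c|=O(\eps)\,,\quad\partial_t\tilde c=O(1)\,,\quad
  n-\tilde c^2=O(\eps2^{-j})\,,
\end{gather*}
while $\dv\tilde u$ and $\curl\tilde u$ are $O(1)$. A \emph{$j$-multiplier} is a
symbol $m(k)$ supported in $2^{j-1}\le|k|\le2^{j+1}$ with
$|\partial^\al_{}m|\lesssim2^{-j|\alpha|}$. Set
\begin{equation*}
  z^\pm_m=m(D)a\pm\ri\,\tilde c\,m(D)b\,,\qquad
  \cP^\pm=\partial_t+\tilde u\cdot\nabla\mp\ri\,\eps^{-1}\tilde c\,\Lambda\,.
\end{equation*}
We write $\equiv$ for equality up to \emph{negligible} terms, by which we mean
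terms of $L^2$ norm $O((1+\eps j)2^{-js}X)$. We claim that there are
$j$-multipliers $m_{il}$ and $m'_{il}$, independent of time, such that
\begin{equation}\label{e.strain}
  \cP^\pm z^\pm_m\equiv\sum_{i,l}\partial_i\tilde u^l\,
  \bigl(z^\pm_{m_{il}}+z^\mp_{m'_{il}}\bigr)\,.
\end{equation}

To see this, apply $\eps^{-1}m(D)\Lambda^{-1}\dv$ and $\eps^{-1}m(D)$ to the two
equations \eqref{e.levels} with $k=3$, and use Lemma~\ref{l.comm} of the
appendix. The terms on the two sides are treated as follows.
\begin{itemize}
\item The transport terms are given by Lemma~\ref{l.comm}(a).
\item By Lemma~\ref{l.comm}(c),
$\eps^{-1}m(D)(n\Lambda b)\equiv\eps^{-1}\tilde c^2\Lambda m(D)b$. By
\eqref{e.lower}, $\eps^{-1}m(D)\Lambda^{-1}\dv(u^{(3)\perp}+\nabla a)
\equiv-\eps^{-1}\Lambda m(D)a$.
\item The first term in each line of \eqref{e.top} is given by
Lemma~\ref{l.comm}(b). The factor $n$ may be replaced by $1$. This follows from
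Lemma~\ref{l.comm}(c) with $s'=-1$, since
\begin{equation*}
  \tr(\nabla u\nabla u^{(2)})=\dv(u^{(2)}\cdot\nabla u-u^{(2)}\dv u)
  +\dv u\,\dv u^{(2)}=O(X)\quad\text{in }H^{-1}.
\end{equation*}
\item The other explicit terms in \eqref{e.top} have a coefficient bounded in
$\cC^{1/2}$, so they are negligible by Lemma~\ref{l.product}.
\end{itemize}
What remains are components of $\nabla\tilde u$ times $j$-multipliers acting on
$a$, $u^{(3)}$, or $\nabla U^{(2)}$. By \eqref{e.elliptic}, and because
$j\lesssim2^{-js}$, these can be expressed through $a$ and $b$. We now combine the
two equations and use that $\eps^{-1}[\Lambda,\tilde c]$ is bounded by
Lemma~\ref{l.comm}(d). This proves \eqref{e.strain}.

Step 3: Remove the right hand side of \eqref{e.strain}, which is too large by a
factor $j$. Let $\hat k=k/|k|$. For any $j$-multiplier $\psi$, estimate
\eqref{e.strain} shows that $\eps\cP^\pm z^\pm_\psi$ is negligible. By
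Lemma~\ref{l.comm}(d) and the identity
$\cP^+=\cP^--2\ri\eps^{-1}\tilde c\,\Lambda$, we obtain
\begin{equation}\label{e.normal}
  \cP^+\bigl(\eps\,\tilde u^lz^+_\psi\bigr)
  \equiv-\sum_i\partial_i\tilde u^l\,z^+_{\hat k_i\psi}\,,\qquad
  \cP^+\bigl(\eps\,\partial_i\tilde u^l\,z^-_{\psi/\Lambda}\bigr)
  \equiv-2\ri\,\partial_i\tilde u^l\,z^-_\psi\,.
\end{equation}
The second relation removes the terms with $z^-$. For the terms with $z^+$, note
that $\nabla\tilde u$ differs by $O(1)$ from its symmetric trace-free part
$\Sigma$. Such a matrix is determined by $\Sigma\hat k$, namely
\begin{equation*}
  \Sigma=(\hat k\cdot\Sigma\hat k)\,
  (\hat k\otimes\hat k-\hat k^\perp\otimes\hat k^\perp)
  +(\hat k^\perp\cdot\Sigma\hat k)\,
  (\hat k\otimes\hat k^\perp+\hat k^\perp\otimes\hat k)\,.
\end{equation*}
As $z^+_m$ is linear in $m$, there are $j$-multipliers $\psi_l$ with
$\sum\partial_i\tilde u^l\,z^+_{m_{il}}
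\equiv\sum\partial_i\tilde u^l\,z^+_{\hat k_i\psi_l}$. The first relation in
\eqref{e.normal} removes these terms.

Taking $m(D)=\Delta_j$, we have found a function $y_j$, defined independently of
$s$, such that
\begin{equation*}
  \|y_j-\Delta_ja-\ri\,\tilde c\,\Delta_jb\|\lesssim\eps\,2^{-js}X\,,\qquad
  \cP^+y_j\equiv0\,.
\end{equation*}
Since $\dv\tilde u$ and $\eps^{-1}[\Lambda,\tilde c]$ are bounded, it follows that
\begin{equation}\label{e.yj}
  \Bigl|\frac{\dd}{\dd t}\|y_j\|\Bigr|\lesssim(1+\eps j)\,2^{-js}X\,.
\end{equation}

Step 4: Let the regularity decrease slowly. For a large constant $\lambda$, take
$s=s(t)=-\frac18-\lambda\eps t/\log2$. This is admissible for
$t\le\log2/(8\lambda\eps)$. The weight $\omega_j=2^{js(t)}\re^{-\lambda t}$
satisfies $\omega_j'=-\lambda(1+\eps j)\omega_j$. With
$X^*=\sup_t\re^{-\lambda t}X(t)$, estimate \eqref{e.yj} gives
\begin{equation*}
  \omega_j\,\|y_j\|\le C\,X(0)+C\lambda^{-1}X^*\,.
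\end{equation*}
The blocks with $j<20$ are covered by \eqref{e.lower}. As $a$ and $b$ are real,
we conclude that $X^*\le CX(0)+C(\lambda^{-1}+\eps)X^*$. For large $\lambda$, this
yields $X^*\lesssim X(0)$ and hence \eqref{e.reg}. The direction of time played
no role.
\end{proof}

The following continuation criterion applies to both $\rho\equiv1$ and a ramp.

\begin{lemma}\label{l.boot}
Let $U$ be an $H^3$ solution with $\|\ell(t_0)\|_\infty\le M$ and
$\|U(t_0)\|_{H^3}\le K$, where $K\ge2$. With $(w,\eta)=U-G(\ell,t)$, set
$\chi=I+|\nabla\eta|_{1/2}+|\dv w|_{1/2}$. On any interval containing $t_0$ on
which $\chi\le1$, the bounds \eqref{e.main} and \eqref{e.boot} hold, and
\begin{equation}\label{e.H3}
  \|U(t)\|_{H^3}\le K^{C\exp(C|t-t_0|)}\,.
\end{equation}
Moreover, whenever $I\le1$,
\begin{equation}\label{e.interp}
  \chi\lesssim I^{1/16}\,\bigl(1+|\nabla h|_{2/3}+|\dv u|_{2/3}\bigr)\,.
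\end{equation}
\end{lemma}

\begin{proof}
As $\curl w=\eta$, we have $\|(w,\eta)\|_\infty\lesssim\chi$. So $U$ is bounded,
and \eqref{e.pvbound}, \eqref{e.Gbound}, and Theorem~\ref{t.balance} give
\eqref{e.boot} and \eqref{e.main}. In particular, $\curl u$, $\dv u$, and
$\nabla h$ are bounded. Therefore
$\|\nabla U\|_\infty\lesssim\log(\re+\|U\|_{H^3})$, and the $H^3$ energy estimate
gives \eqref{e.H3}. Finally, \eqref{e.interp} is interpolation between
$\cC^{-2}$ and $\cC^{2/3}$.
\end{proof}

\begin{theorem}[Long-time existence of balanced flow]\label{t.life}
Let $\rho\equiv1$. For every $c_0>0$ there is $c_1>0$ such that the following
holds for small $\eps$. If
\begin{equation*}
  \|\ell(0)\|_\infty\le M\,,\qquad I(0)\le\re^{-c_0/\sqrt\eps}\,,\qquad
  \|U(0)\|_{H^3}\le\re^{c_1/\sqrt\eps}\,,
\end{equation*}
then the solution of \eqref{e.sw} exists in $H^3$ for $|t|\le c_1/\sqrt\eps$. On
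this interval, $|U|\le C$ and
\begin{equation*}
  I(t)\le C\,\bigl(I(0)+\re^{-c/\sqrt\eps}\bigr)\,.
\end{equation*}
\end{theorem}

\begin{proof}
Let $c_2=\min\{c,c_0\}$. For small $c_1$, estimate \eqref{e.interp} gives
$\chi(0)\le\frac12$. Consider the maximal interval within
$|t|\le c_1/\sqrt\eps$ on which the solution exists and $\chi\le1$. There,
\eqref{e.main}, \eqref{e.reg}, and \eqref{e.interp} give
\begin{equation*}
  \chi\lesssim\exp\bigl((Cc_1-c_2/16)/\sqrt\eps\bigr)\,,
\end{equation*}
so that $\chi\le\frac12$ if $c_1$ is small. As $\chi$ is continuous and
\eqref{e.H3} excludes blow-up, the maximal interval is the whole interval.
\end{proof}

\begin{remark}
By Theorem~\ref{t.manifold}, the hypotheses hold for $U(0)=G(\ell_0)$ with any
smooth $\ell_0$ such that $\|\ell_0\|_\infty\le M$ and
$\|\ell_0\|_{W^{3,\infty}}\le\re^{c_1/(4\sqrt\eps)}$. By \eqref{e.Glip} and
mollification, every state $G(\ell_0)$ with $\|\ell_0\|_\infty\le M$, a vortex patch
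for example, is exponentially close to such data.
\end{remark}

\section{Optimal balance}
\label{s.ob}

Let $\rho$ be a ramp. As in \cite{RCE}, we use the geostrophic mode as the
basepoint. Given $\ell^*$, optimal balance asks for a solution of \eqref{e.sw} on
$[0,T]$ with
\begin{equation}\label{e.bvp}
  QU(0)=0\,,\qquad PU(T)=G_0\ell^*\,.
\end{equation}
The nudging scheme starts from $W_0=0$. Given $W_m$, it computes the backward
solution $U^-_m$ with $U^-_m(T)=G_0\ell^*+W_m$, then the forward solution $U^+_m$
with $U^+_m(0)=PU^-_m(0)$, and sets $W_{m+1}=QU^+_m(T)$. To analyze it, we use
bounds on time derivatives in the spirit of \cite{Kreiss}.

\begin{lemma}\label{l.prep}
Let $U$ and $U'$ be solutions on $[0,T]$ with $H^3$ norms at most $K$. Let
$V=U-U'$ and $t,t_0\in[0,T]$. For small $\eps$, and with constants depending on $K$
and $T$,
\begin{equation}\label{e.lip}
  \|V(t)\|_{H^1}\lesssim\|V(t_0)\|_{H^1}\,.
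\end{equation}
If, in addition, $\|QU(t_0)\|_{H^3}\lesssim\eps$ and $QV(t_0)=0$, then
\begin{equation}\label{e.gain}
  \|QU(t)\|_{H^3}\lesssim\eps\,,\qquad
  \|QV(t)\|_{H^1}\lesssim\eps\,\|V(t_0)\|_{H^1}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal A=\partial_t+\eps^{-1}L+\rho B(U,\cdot)$. As $U$ is bounded in $H^3$,
estimate \eqref{e.energy} extends to $H^k$ for $k\le2$. The map $B(\cdot,U)$ is
also bounded on these spaces. Thus $\mathcal AV=-\rho B(V,U')$ implies
\eqref{e.lip}.

Denote time derivatives by a dot. We have
$\mathcal A\dot U=-\rho B(\dot U,U)-\rho'B(U,U)$, and $\dot U(t_0)$ is bounded in
$H^2$ by assumption. So $\dot U$ stays bounded in $H^2$, and the same holds for
$\dot U'$. Hence $\|QU\|_{H^3}=\|LU\|_{H^2}\lesssim\eps$. Next,
\begin{equation*}
  \mathcal A\dot V=-\rho\bigl(B(\dot V,U')+B(\dot U,V)+B(V,\dot U')\bigr)
  -\rho'\bigl(B(U,V)+B(V,U')\bigr)\,.
\end{equation*}
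The right hand side is $O(\|\dot V\|+\|V\|_{H^1})$ in $L^2$. Since $LV(t_0)=0$, we
have $\|\dot V(t_0)\|\lesssim\|V(t_0)\|_{H^1}$, and this bound persists by
\eqref{e.energy}. Finally,
$\|QV\|_{H^1}=\|LV\|\lesssim\eps(\|\dot V\|+\|V\|_{H^1})$.
\end{proof}

\begin{theorem}[Accuracy and convergence of optimal balance]\label{t.ob}
Let $\|\ell^*\|_\infty\le M/2$.
\begin{enumerate}
\item If $T\le c/\eps$, then every Lipschitz solution of \eqref{e.sw} and
\eqref{e.bvp} with $|U|\le\eps^{-1/2}$ satisfies
\begin{equation*}
  \|U(T)-G(\ell^*)\|\le C\,\re^{-c/\sqrt\eps}\,.
\end{equation*}
\item Fix $T$ and $\ell^*\in H^2$, and let $\eps$ be small in terms of $T$ and
$\|\ell^*\|_{H^2}$. Then the boundary value problem has exactly one solution
$U\in C([0,T];H^3)$ with $\|QU(T)\|_{H^3}\le\sqrt\eps$. It satisfies the estimate
in (1). The nudging iterates are well defined and obey
\begin{equation*}
  \|W_m-QU(T)\|_{H^1}\le(C'\eps)^m\,,
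\end{equation*}
where $C'$ also depends on $T$ and $\|\ell^*\|_{H^2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (1), we have $\|\ell(0)\|_\infty\le M$ by \eqref{e.pvbound}, and $I(0)=0$
because $G(\cdot,0)=G_0$. The claim is then Theorem~\ref{t.balance}.

For (2), consider the set of all $W=QW$ with $\|W\|_{H^3}\le\sqrt\eps$. It is
complete in the $H^1$ metric. For such $W$, the state $G_0\ell^*+W$ has imbalance
$O(\sqrt\eps)$ by \eqref{e.Glip}. As long as $\chi\le1$, estimates \eqref{e.main},
\eqref{e.H3}, and \eqref{e.interp} give $\chi\lesssim\eps^{1/32}$, since
$H^3\subset\cC^{5/3}$. So the backward solution $U^-$ exists on $[0,T]$ and is
bounded in $H^3$ uniformly in $\eps$. The same argument applies to the forward
solution $U^+$, whose initial imbalance is zero.

By \eqref{e.gain} with $t_0=0$, the next iterate $QU^+(T)$ is $O(\eps)$ in $H^3$.
Thus the nudging map takes our set into itself. Applying \eqref{e.lip} to two
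backward solutions and \eqref{e.gain} to the corresponding forward solutions, we
see that its Lipschitz constant in $H^1$ is $O(\eps)$. It therefore has a unique
fixed point, to which the iterates converge at the stated rate.

We still have to show that $V=U^+-U^-$ vanishes at the fixed point. We know that
$QV(T)=0$, $PV(0)=0$, and $\|QU^+(T)\|_{H^3}\lesssim\eps$. Hence \eqref{e.gain}
with $t_0=T$, followed by \eqref{e.lip}, gives
\begin{equation*}
  \|V(0)\|_{H^1}=\|QV(0)\|_{H^1}\lesssim\eps\,\|V(T)\|_{H^1}
  \lesssim\eps\,\|V(0)\|_{H^1}\,.
\end{equation*}
So $V=0$, and $U^+$ satisfies \eqref{e.bvp}. Conversely, every solution of the
boundary value problem in the stated class yields a fixed point.
\end{proof}

In particular, the state $U(T)$ produced by optimal balance in case (2) is
admissible as initial data in Theorem~\ref{t.life}.

\section{Discussion}

Our results separate two effects of turbulent stirring. It makes the vortical
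flow unpredictable and destroys its smoothness, but it does not destroy balance
on the time scales considered here. The reason is visible in \eqref{e.dE}. Once
the reference state carries the potential vorticity of the true solution, the
strain no longer appears in the energy balance of the waves at leading order.

There is a gap between the time $c/\eps$ allowed by Theorem~\ref{t.balance} and
the time $c_1/\sqrt\eps$ up to which we prove regularity. It is due to the factor
$\re^{Ct}$ in \eqref{e.reg}, which arises because we treat all terms with bounded
coefficients as errors. What we show in between is that a solution cannot lose
balance before it loses regularity or exceeds the amplitude $\eps^{-1/2}$.

We do not prove that the exponent in $\re^{-c/\sqrt\eps}$ is optimal. A heuristic
suggests that it is natural for bounded potential vorticity. At length scale
$\re^{-j}$, the strain can be of order $j$. The local Rossby number is then
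$\eps j$, and one expects emission of size $\exp(-Cj-c/(\eps j))$. This is largest
for $j\sim\eps^{-1/2}$.

Theorem~\ref{t.ob} shows that the continuous nudging iteration has no termination
residual when $\eps$ is small. It does not explain the stagnation reported in
\cite{MMO,MO}, which was observed in a discretized model, at moderate Rossby
number, and with a different basepoint. Our threshold for convergence also
depends on the smoothness of the basepoint, although the accuracy of the method
does not. Finally, we use the spectral gap of $L$ throughout. Variable rotation,
lateral boundaries, and continuous stratification are not covered.

\section*{Appendix}

We collect the estimates that were used above. They follow from Bony's
decomposition \cite{BCD}, and we give the proofs because the dependence on the
exponents matters.

\begin{lemma}\label{l.product}
Uniformly for $0\le a\le\frac38$,
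\begin{equation*}
  |fg|_{-a}\lesssim|f|_{1/2}\,|g|_{-a}\,,\qquad
  \|fg\|_{(-a)}\lesssim|f|_{1/2}\,\|g\|_{(-a)}\,.
\end{equation*}
Uniformly for $a,b>0$ with $a+b\le\frac12$,
\begin{equation*}
  |\{f,g\}|_{-a-b}\lesssim(a^{-1}+b^{-1})\,|f|_{1-a}\,|g|_{1-b}\,.
\end{equation*}
\end{lemma}

\begin{proof}
Normalize the norms on the right to one. The low-high, high-low, and high-high
interactions contribute to $\Delta_j(fg)$ at most constant multiples of $2^{ja}$,
$(1+j)2^{j(a-1/2)}$, and $\sum_i2^{i(a-1/2)}$, respectively. This proves the
product estimates.

For the bracket, we have $\|\nabla S_jf\|_\infty\lesssim2^{ja}/a$ and
$\|\nabla S_jg\|_\infty\lesssim2^{jb}/b$, which controls the low-high and high-low
terms. We write the high-high terms as $\curl(\Delta_if\,\nabla\Delta_{i'}g)$ with
$|i-i'|\le1$. They contribute at most a multiple of
$2^j\sum_{i\ge j-4}2^{-i(1-a-b)}\lesssim2^{j(a+b)}$.
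\end{proof}

\begin{lemma}\label{l.comm}
Let $j\ge20$, let $m$ be a $j$-multiplier, and let $-\frac14\le s\le-\frac18$.
Suppose that $|u|_1+|\dv u|_{1/2}\lesssim1$, and put $\tilde u=S_{j-10}u$. With
errors measured in $L^2$, the following holds.
\begin{enumerate}
\item[(a)] $m(D)(u\cdot\nabla f)=\tilde u\cdot\nabla m(D)f
+\sum_{i,l}\partial_i\tilde u^l\,(k_l\partial_im)(D)f+O(2^{-js}\|f\|_{(s)})$.
\item[(b)] $m(D)(\partial_iu\cdot\nabla f)=\partial_i\tilde u\cdot\nabla m(D)f
+O(2^{-js}\|f\|_{(1+s)})$.
\item[(c)] $[m(D),\phi]f=O(2^{-j(1+s')}|\phi|_{3/2}\|f\|_{(s')})$ for
$-\frac54\le s'\le-\frac18$.
\item[(d)] If $\phi$ has spectrum in $|k|\le2^{j-8}$ and $g$ has spectrum in
$2^{j-2}\le|k|\le2^{j+2}$, then $[\Lambda,\phi]g=O(\|\nabla\phi\|_\infty\|g\|)$ and
\begin{equation*}
  [\Lambda,\phi]g=-\ri\,\nabla\phi\cdot(k/\Lambda)(D)g
  +O(2^{-j}\|\nabla^2\phi\|_\infty\|g\|)\,.
\end{equation*}
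\end{enumerate}
\end{lemma}

\begin{proof}
Applying Taylor's formula to $\phi$ under the kernel of $m(D)$, we find
$[m(D),\phi]g=O(2^{-j}\|\nabla\phi\|_\infty\|g\|)$ and
\begin{equation*}
  [m(D),\phi]g=-\ri\,\nabla\phi\cdot(\nabla m)(D)g
  +O(2^{-2j}\|\nabla^2\phi\|_\infty\|g\|)\,.
\end{equation*}
With $\Lambda$ cut off to a slightly larger annulus, this proves (d). As
$\|\nabla^2\tilde u\|_\infty\lesssim2^j$, it also accounts for the contributions of
$\tilde u$ in (a) and (b) and of $S_{j-10}\phi$ in (c). In these, only frequencies
of $f$ comparable to $2^j$ occur.

It remains to sum over the blocks $\Delta_{j'}u$ and $\Delta_{j'}\phi$ with
$j'\ge j-10$. They interact only with frequencies of $f$ up to $2^{j'+12}$.
Normalize the norms of $f$ and $\phi$ to one. In (a), the identity
$v\cdot\nabla f=\dv(vf)-f\dv v$ with $v=\Delta_{j'}u$ gives the bound
$(2^{j-j'}+2^{-j'/2})2^{-j's}$. In (b), the blocks with $j'\le j+5$ contribute
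$O(2^{-js})$ directly. For the others, only frequencies of $f$ comparable to
$2^{j'}$ occur, and the same identity gives $(2^j+2^{j'/2})2^{-j'(1+s)}$. In (c),
the bound is $2^{-j'(3/2+s')}$. Summation over $j'$ proves the claims.
\end{proof}

\end{document}
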